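# Regularity of all continuous operators: the Cartwright–Lotz alternative at each scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** The basic restriction on Banach lattices between which all continuous operators are regular was found by D. Cartwright and H. Lotz. **Theorem 1.1.** *Suppose that $\mathcal L(E,F)=\mathcal L^r(E,F)$. If $F$ has a sublattice isomorphic to some $\ell_p$, $p<\infty$, then $E$ is isomorphic to an L-space. If $E^*$ has such a sublattice, then $F$ is isomorphic to an M-space.*

They conjectured that one of the two conclusions always holds, and Y. Abramovich gave a counterexample. We prove that the conjecture is true for all Banach lattices when it is read one scale at a time. The resulting condition on disjoint families is both necessary and sufficient for modular, Lorentz and Tsirelson sequence spaces as domains and their duals as ranges. For arbitrary lattices it controls the regular norm of $n\times n$ matrices up to a factor $C^{\log^*n}$, and a factor of this form is unavoidable.

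We also determine exactly the lattices for which the original conjecture holds, using a local constant $\omega$. **Theorem 4.2.** *For a Banach lattice $F$ the following are equivalent:* (a) *$\mathcal L(E,F)=\mathcal L^r(E,F)$ for some $E$ not isomorphic to an L-space;* (b) *$\omega(F)<\infty$;* (c) *the equality holds for some Lorentz space $E=d(w,1)$ with $w_j\to0$.*

## 1. Introduction

An operator between Banach lattices is *regular* if it is a difference of positive operators. We study the problem of describing the pairs $E,F$ for which
$$\mathcal L(E,F)=\mathcal L^r(E,F).\tag{$\star$}$$
There are two classical sources of such pairs. Either $F$ is a Dedekind complete M-space with unit [K], or $E$ is an L-space and $F$ has a Levi norm (essentially [KV]). Abramovich and Wickstead [AW] showed that, for Dedekind complete ranges, the unit and the Levi norm are needed if $(\star)$ is to hold for all domains, respectively for all L-spaces. Whether there are other sources is the subject of the following theorem from [CL].

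**Theorem 1.1.** *Suppose that $(\star)$ holds. If $F$ has a sublattice isomorphic to some $\ell_p$, $p<\infty$, then $E$ is isomorphic to an L-space. If $E^*$ has such a sublattice, then $F$ is isomorphic to an M-space.*

Cartwright and Lotz conjectured that $(\star)$ always forces $E$ to be isomorphic to an L-space or $F$ to an M-space. Abramovich [A1] disproved this. Further hypotheses under which the conjecture is true were obtained in [AJ] and [A2], in particular by means of Rademacher systems. We know of no earlier criterion for the exceptional pairs, even among Orlicz spaces, and of no description of the lattices that can occur in them. Our criterion uses the following constants.

**Definition 1.2.** *For a Banach lattice $X$ and $m,k\ge1$, let $\beta_X(m,k)$ be the least $C$ such that*
$$\Big\|\sum_{i=1}^{mk}x_i\Big\|\le C\max_{|\sigma|=m}\Big\|\sum_{i\in\sigma}x_i\Big\|$$
*for all pairwise disjoint $x_1,\dots,x_{mk}\in X_+$.*

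The conjecture says that one of $\beta_{E^*}$ and $\beta_F$ is bounded. We allow the choice between them to depend on the scale:
$$\sup_{m,n\ge1}\ \min\{\beta_{E^*}(m,2^n),\ \beta_F(n,2^m)\}<\infty.\tag{D}$$

Theorem 3.1 shows that $(\star)$ always implies (D). Theorem 3.2 proves the converse for a class that includes all modular (Musielak–Orlicz) sequence spaces, the Lorentz spaces $d(w,1)$ and Tsirelson's space. For Orlicz and Lorentz spaces the answer is an inequality between fundamental functions (Corollary 3.3).

We do not obtain a criterion for a completely arbitrary pair, and (D) is not one (Remark 3.5). Theorem 3.6 shows how little it misses by. In Section 4, on the other hand, we decide for every Banach lattice whether it belongs to an exceptional pair, as range or as domain.

For spaces with unconditional bases, $(\star)$ is closely related to unconditionality in tensor products, studied in [KP], [GL], [P] and [S]. Testing with random sign matrices is a standard device in that subject. The case $F=E^*$ was treated, in the language of polynomials, by Defant and Kalton [DK]. To our recollection their paper includes growth restrictions on fundamental functions and examples close to $\ell_1$. We therefore claim no priority for individual examples with $F=E^*$.

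All lattices are real and non-zero, and isomorphisms are lattice isomorphisms. For standard facts we refer to [MN] and [LT].

## 2. Preliminaries on disjoint families

The regular norm is $\|T\|_r=\inf\{\|S\|:S\ge\pm T\}$. It is complete, so $(\star)$ holds if and only if $\|T\|_r\le\rho\|T\|$ for some $\rho$ and all $T\in\mathcal L(E,F)$. We denote the least such $\rho$ by $\rho(E,F)$.

Recall that $X$ is isomorphic to an M-space if and only if $\sup_k\beta_X(1,k)<\infty$. Also, $E$ is isomorphic to an L-space if and only if $E^*$ is isomorphic to an M-space.

An *$n$-sign vector* has $n$ coordinates equal to $\pm1$ and all others zero. For $n\le N$,
$$\{t\in\mathbb R^N:\|t\|_\infty\le1,\ \|t\|_1\le n\}\ \text{ is the convex hull of the $n$-sign vectors.}\tag{1}$$

**Lemma 2.1.** *The function $\beta=\beta_X$ is non-decreasing in $k$, and*

(i) $1\le\beta(m,k)\le k$ *and* $\beta(1,k)\le m\beta(m,k)$;

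(ii) $\beta(lm,k)\le\beta(m,k)$, *and* $\beta(m',k)\le2\beta(m,k)$ *for* $m'\ge m$;

(iii) $\beta(m,kl)\le\beta(m,k)\beta(m,l)$.

**Proof.** Families may be padded with zeros. Monotonicity and (i) follow from this and the triangle inequality. Grouping the vectors in blocks of $l$ gives the first part of (ii). For the second part take $l=\lceil m'/m\rceil$, so that $m'\le lm\le2m'$. Finally, $\beta(m,kl)\le\beta(mk,l)\beta(m,k)$, and (ii) gives (iii). ∎

**Lemma 2.2.** *Let $T=\sum_{j\le N}x_j\otimes y_j$, where $x_j\in E^*$ and $y_j\in F$. If one of the two families is positive and pairwise disjoint, then $\|T\|_r=\|\sum_j|x_j|\otimes|y_j|\|$.*

**Proof.** The inequality $\le$ is clear. Suppose that the $y_j$ are positive and disjoint and that $S\ge\pm T$. If $|v|\le u$, then $Su\ge|Tv|\ge|x_j(v)|y_j$. Hence $Su\ge|x_j|(u)y_j$ for each $j$, and disjointness gives $Su\ge\sum_j|x_j|(u)y_j$. In the other case apply this argument to $T^*$ and $S^*$. ∎

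A *sequence lattice* is the completion of the space $c_{00}$ of finitely supported sequences under a lattice norm. Its dual is again a lattice of sequences, and $e_j$ denotes the $j$-th unit vector in either. On $c_{00}$ we introduce the lattice norms
$$s_m(u)=\inf\Big\{\sum_l\|w_l\|:\ u=\sum_lw_l,\ |\operatorname{supp}w_l|\le m\Big\},\qquad d_k(u)=\max\sum_{l=1}^k\|u1_{B_l}\|,$$
where the maximum is over partitions of $\mathbb N$ into $k$ sets, possibly empty. Note that $d_{2k}\le2d_k$.

**Definition 2.3.** *For a sequence lattice $E$ put*
$$\tau_E(m,k)=\sup_{u\in c_{00},\ \|u\|\le1}\ \inf\{s_m(u')+d_k(u''):\ u=u'+u'',\ u',u''\in c_{00}\}.$$
*We call $E$ **tame** if $\tau_E(m,k)\le C\beta_{E^*}(m,k)$ for some $C$ and all $m,k$.*

If $E$ and $G$ are sequence lattices, a finite matrix $A=(a_{ij})$ defines a bilinear form on $E\times G$. We write $\|A\|$ for its norm and put $|A|=(|a_{ij}|)$.

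**Lemma 2.4.** *For $u,v\in c_{00}$ we have*

(i) $d_k(u)\le\beta_{E^*}(1,k)\|u\|$;

(ii) $\beta_{E^*}(m,k)\le\tau_E(m,k)$;

(iii) $|A|(u,v)\le\|A\|\,s_m(u)\,d_{2^m}(v)$, *and likewise with the two variables interchanged.*

**Proof.** (i) Choose norming functionals for the pieces $|u|1_{B_l}$, positive and supported in $B_l$. Their sum has norm at most $\beta_{E^*}(1,k)$.

(ii) Let $x$ be the sum of $mk$ disjoint positive functionals, any $m$ of which have a sum of norm at most one. A vector with $m$ non-zero coordinates meets at most $m$ of their supports, so $x(u')\le s_m(u')$. Arranging the functionals in $k$ groups of $m$ gives $x(u'')\le d_k(u'')$. Hence $\|x\|\le\tau_E(m,k)$.

(iii) We may assume that $u,v\ge0$ and that $u$ is supported on $m$ rows. Divide the columns into $2^m$ classes according to the signs of their entries in these rows. For each class $B$ there is $u_B$ with $|u_B|=u$ and $|A|(u,v1_B)=A(u_B,v1_B)$. Now sum over $B$. ∎

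We recall three classes of sequence lattices.

A *Young function* is a convex, lower semicontinuous $M:[0,\infty)\to[0,\infty]$ with $M(0)=0$ which is finite near zero and not identically zero. A sequence $(M_j)$ of Young functions defines
$$\varphi(u)=\sum_jM_j(|u_j|),\qquad \|u\|=\inf\{\lambda>0:\varphi(u/\lambda)\le1\}.$$
We have $\|u\|\le1$ if and only if $\varphi(u)\le1$, and always $\|u\|\le1+\varphi(u)$. The completion of $c_{00}$ is the *modular space* $h_{(M_j)}$. Up to an equivalent norm, its dual is the space $\ell_{(M_j^*)}$ of all sequences of finite norm for the conjugate functions. Constant sequences give the Orlicz spaces $h_M$ and $\ell_M$.

For $w_1\ge w_2\ge\dots>0$, the *Lorentz space* $d(w,1)$ has the norm $\sum_jw_ju_j^*$, where $u^*$ is the decreasing rearrangement of $|u|$. Put $W(N)=w_1+\dots+w_N$. By Abel summation, each norm-one vector of $c_{00}$ is a convex combination of vectors $z/W(N)$, where $z$ is an $N$-sign vector and $N$ varies. The dual of $d(w,1)$ is a *Marcinkiewicz space*.

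A sequence lattice is of *Tsirelson type* if there is $c>0$ such that $\|\sum_{l\le m}u_l\|\ge c\sum_{l\le m}\|u_l\|$ whenever $u_1,\dots,u_m$ are disjoint and supported in $(m,\infty)$. The reflexive Tsirelson space $\mathcal T$ has this property, by the theorem of Casazza and Odell that its norm is equivalent to the modified Tsirelson norm [CS, Chapter V].

For a symmetric lattice of sequences $X$, with fundamental function $g(n)=\|e_1+\dots+e_n\|$, put
$$h_X(m,k)=\sup_{l\ge m}g(lk)/g(l).$$
Testing on unit vectors and using Lemma 2.1(ii), we get $h_X\le2\beta_X$.

**Proposition 2.5.** *Modular spaces, Lorentz spaces $d(w,1)$ and spaces of Tsirelson type are tame.*

**Proof.** Fix $m,k$, write $\beta=\beta_{E^*}(m,k)$, and let $0\le u\in c_{00}$ have norm at most one.

*Modular spaces.* Put $z=ku/(2\beta)$, and call $B\subseteq\operatorname{supp}u$ *heavy* if $m\varphi(z1_B)>1$. In that case $z1_B$ has norm greater than one for the modular $m\varphi$. So there is a functional $x_B\ge0$, supported in $B$, with
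$$x_B(z)>1,\qquad x_B(v)\le1+m\varphi(v1_B)\quad(v\in c_{00}).$$
A sum of $m$ such functionals with disjoint supports has norm at most $2m$. If there were $mk$ disjoint heavy sets, the sum of their functionals would therefore have norm at most $2m\beta$. But its value at $u$ would exceed $mk\cdot2\beta/k=2m\beta$.

Thus a maximal disjoint family of minimal heavy sets has fewer than $mk$ members. Choose one point from each member, and let $P$ be the set of chosen points. Then $\operatorname{supp}u\setminus P$ is a union of at most $mk$ sets that are not heavy, so $\varphi(z1_{P^c})\le k$. It follows that $d_k(z1_{P^c})\le k+\varphi(z1_{P^c})\le2k$. That is, $d_k(u1_{P^c})\le4\beta$.

By Hahn–Banach there is a functional $x$, supported in $P$, with $x\le s_m$ and $x(u1_P)=s_m(u1_P)$. Its restriction to any $m$ coordinates has norm at most one, and $|P|\le mk$. Hence $\|x\|\le\beta$, and $s_m(u1_P)\le\beta$. We have shown that $\tau_E\le5\beta$.

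*Lorentz spaces.* It suffices to consider $u=1_B/W(N)$ with $|B|=N$. The fundamental function of $E^*$ is $f(n)=n/W(n)$, which is non-decreasing. Write $h=h_{E^*}(m,k)$.

If $N\le m$, then $s_m(u)=1$. If $m<N\le mk$, averaging over the $m$-element subsets of $B$ gives $s_m(u)\le f(N)/f(m)\le h$. If $N>mk$, put $l=\lceil N/k\rceil$. Concavity of $W$ gives $d_k(1_B)\le kW(l)$ and $W(lk)\le2W(N)$. Hence $d_k(u)\le2f(lk)/f(l)\le2h$. So
$$\tau_E\le2h_{E^*}\le4\beta_{E^*}.\tag{2}$$

*Tsirelson type.* Take $u'=u1_{[1,m]}$, so that $s_m(u')\le1$. Split $u''=u-u'$ into $k$ disjoint pieces, and choose positive norming functionals with the same supports. Any $m$ of these have a sum of norm at most $1/c$. So the sum of all of them has norm at most $\beta/c$, and $d_k(u'')\le\beta/c$. ∎

**Proposition 2.6.** *If $X$ is an Orlicz sequence space or a Marcinkiewicz sequence space, then $\frac12h_X\le\beta_X\le3h_X$.*

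**Proof.** Only the upper estimate remains to be proved. For Marcinkiewicz spaces it follows from (2) and Lemma 2.4(ii).

Let $X=\ell_M$ and $h=h_X(m,k)$. Note that $M(t)\le1/l$ if and only if $t\le1/g(l)$. Let $x$ be a sum of $mk$ disjoint positive vectors, any $m$ of which have a sum of norm at most one. Then $\varphi(x)\le k$. Fewer than $m$ coordinates of $x$ exceed $1/g(m)$, and together they have norm at most one.

Let $t\le1/g(m)$ and $M(t)>0$. Let $l\ge m$ be the largest integer with $M(t)\le1/l$. Then $t/h\le1/g(lk)$, so $M(t/h)\le1/(lk)\le2M(t)/k$. The remaining part $x''$ of $x$ therefore satisfies $\varphi(x''/h)\le2$. Hence $\|x\|\le1+2h$. ∎

## 3. Regularity of operators between two given lattices

We begin with necessity, for which no assumption on the lattices is needed.

**Theorem 3.1.** *If Banach lattices $E$ and $F$ satisfy $(\star)$, then for all $m,n$*
$$\min\{\beta_{E^*}(m,2^n),\ \beta_F(n,2^m)\}\le37\rho(E,F)^2.$$

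**Proof.** Let $b$ be a positive integer smaller than this minimum. It suffices to prove that $b\le36\rho^2$, where $\rho=\rho(E,F)\geq 1$.

Choose disjoint $x_i\in E^*_+$, $i\le m2^n$, with $\|\sum_ix_i\|=b$ and with all sums of $m$ terms of norm at most one. Choose disjoint $y_j\in F_+$, $j\le n2^m$, with $\|\sum_jy_j\|=b$ and with all sums of $n$ terms of norm at most one. By Lemma 2.1(i), $b\le2^n$ and $b\le2^m$.

Let $\theta_{ij}$ be independent random signs. For an $mb$-sign vector $\xi$ and an $nb$-sign vector $\zeta$, Hoeffding's inequality gives
$$\mathbb P\Big(\sum_{i,j}\theta_{ij}\xi_i\zeta_j>4mnb^{3/2}\Big)\le e^{-8mnb}.$$
The number of pairs $(\xi,\zeta)$ is at most $(2e2^n)^{mb}(2e2^m)^{nb}\le e^{5mnb}$. So we can fix signs for which none of these events occurs. Put $T=\sum\theta_{ij}x_i\otimes y_j$. By Lemma 2.2, $\|T\|_r=b^2$.

Take $u\in E$ and $y^*\in F^*$ of norm at most one, and put $p_i=x_i(u)$ and $q_j=y^*(y_j)$. Write $p=p'+p''$, where $p'$ consists of $m$ coordinates of largest modulus. Then
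$$\|p\|_1\le b,\qquad\|p'\|_1\le1,\qquad\|p''\|_\infty\le1/m.$$
Decompose $q=q'+q''$ in the same way, with $n$ in place of $m$.

The terms $p'\otimes q$ and $p''\otimes q'$ contribute at most $b$ each to $y^*(Tu)=\sum\theta_{ij}p_iq_j$. By (1), $mp''$ and $nq''$ are convex combinations of $mb$-sign vectors and $nb$-sign vectors respectively. So $p''\otimes q''$ contributes at most $4b^{3/2}$. Thus $\|T\|\le6b^{3/2}$, and $b^2\le6\rho b^{3/2}$. ∎

This contains Theorem 1.1. Indeed, if $F$ contains $\ell_p$ as a sublattice, then $\beta_F(n,2^m)\ge c2^{m/p}$ for all $n$. For one large $m$ the function $\beta_{E^*}(m,\cdot)$ must then be bounded, and Lemma 2.1(i) applies. The other half is symmetric.

We turn to the converse. The difficulty is that (D) treats each scale separately, whereas a vector may be spread over arbitrarily many scales. The proof uses only a bounded number of scales for each pair of vectors, and absorbs what is left into the quantity being estimated.

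**Theorem 3.2.** *Let $E$ and $G$ be tame sequence lattices, and let $F$ be a closed sublattice of $G^*$ containing the unit vectors. The following conditions are equivalent.*

(a) $\mathcal L(E,F)=\mathcal L^r(E,F)$.

(b) *$\mathcal L(E,F)$ is a vector lattice.*

(c) *The pair $E,F$ satisfies* (D).

(d) *The projective tensor product $E\widehat\otimes_\pi G$ has an unconditional basis.*

**Proof.** Consider the further statement

(e) there is $L$ such that $\||A|\|\le L\|A\|$ for all finite matrices $A$ on $E\times G$.

By duality, (e) says that the basis $(e_i\otimes e_j)$ of $E\widehat\otimes_\pi G$ is unconditional. By the theorem of Pisier [P] and Schütt [S], this happens exactly when the space has some unconditional basis. So (d)⇔(e).

Assume (e), and apply it to the finite sections of $T\in\mathcal L(E,F)$. It shows that $e_i\mapsto|Te_i|$ extends to a bounded operator from $E$ to $F$, which is the modulus of $T$. So (e)⇒(b). The implication (b)⇒(a) is clear, and (a)⇒(c) is Theorem 3.1.

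It remains to prove (c)⇒(e). The norm of an element of $G^*$ is the supremum of the norms of its finite sections, so $\beta_F=\beta_{G^*}$. By tameness there is $C>1$ with
$$\min\{\tau_E(m,2^n),\ \tau_G(n,2^m)\}<C\qquad(m,n\ge1).\tag{3}$$
If $\beta_{E^*}(1,\cdot)$ is bounded, Lemma 2.4(i) gives $\sum_i|u_i|\|e_i\|\le C'\|u\|$. Then (e) follows by estimating each row separately. The same applies to $G$. We may thus assume that both $\beta_{E^*}(1,\cdot)$ and $\beta_{G^*}(1,\cdot)$ are unbounded. By Lemmas 2.1(i) and 2.4(ii), $\tau_E(m,k)$ and $\tau_G(m,k)$ then tend to infinity with $k$, for each $m$.

*Step 1: a lower estimate.* Fix $k=2^n\ge C^4$, and choose $m$ with $\tau_G(n,2^m)\ge C$. By (3), $\beta_{E^*}(m,k)\le k^{1/4}$. Lemma 2.1 gives $\beta_{E^*}(1,k^r)\le mk^{r/4}$ for all $r$. Hence $\beta_{E^*}(1,l)\le m(kl)^{1/4}$ for all $l$.

Let $u_1,u_2,\dots$ be finitely many disjoint vectors of $c_{00}$, listed in order of decreasing norm, with $\|\sum u_l\|\le1$. Lemma 2.4(i) gives $l\|u_l\|\le m(kl)^{1/4}$. Since $\sum l^{-9/8}<\infty$, there is a constant $K$, independent of the vectors, with
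$$\sum_l\|u_l\|^{3/2}\le K.\tag{4}$$
By symmetry we may choose $K$ so that (4) also holds in $G$.

*Step 2: the rectangles controlled at one scale.* Let $\|A\|=1$. Fix positive $u,v\in c_{00}$ of norm at most one in $E$ and $G$, with supports $I$ and $J$. For $Z\subseteq I\times J$ put
$$\mu(Z)=\sum_{(i,j)\in Z}|a_{ij}|u_iv_j.$$

For $m\ge1$, let $n(m)$ be the least $n\ge1$ with $\tau_E(m,2^n)\ge C$. Since $\tau_E(m,1)\le1$, we have
$$\tau_E(m,2^{n(m)-1})<C,\qquad\tau_G(n(m),2^m)<C.$$
Take corresponding decompositions $u=u'+u''$ and $v=v'+v''$. Put
$$P_m=\{i\in I:|u'_i|\ge u_i/2\},\qquad Q_m=\{j\in J:|v'_j|\ge v_j/2\}.$$
Then each of the four numbers
$$s_m(u1_{P_m}),\quad d_{2^{n(m)-1}}(u1_{I\setminus P_m}),\quad s_{n(m)}(v1_{Q_m}),\quad d_{2^m}(v1_{J\setminus Q_m})$$
is at most $2C$. For $m\ge|I|$ we take $u'=u$, so that $P_m=I$. We also put $P_0=Q_0=\emptyset$.

For $m\ge0$ consider the three rectangles
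$$(I\setminus P_m)\times Q_m,\qquad P_m\times(J\setminus Q_m),\qquad P_{m+1}\times(J\setminus Q_m).$$
By Lemma 2.4(iii) and the inequality $d_{2k}\le2d_k$, each has $\mu$-measure at most $8C^2$. (For $m=0$ the first two are empty, and $d_2(v)\le2$.) Their union $Z_m$ therefore satisfies $\mu(Z_m)\le24C^2$.

*Step 3: the choice of scales.* Put $\eta=1/(4K^2)$, $I_0=I$ and $J_0=J$. Suppose that $I_t,J_t$ have been defined and that $\|u1_{I_t}\|>\eta$. Let $m=m_t\ge0$ be the least integer with $\|u1_{I_t\cap P_{m+1}}\|>\eta$. Put
$$I'_t=I_t\cap P_m,\quad J'_t=J_t\cap Q_m,\quad I_{t+1}=I_t\setminus(P_m\cup P_{m+1}),\quad J_{t+1}=J_t\setminus Q_m.$$
Then $\|u1_{I'_t}\|\le\eta$ and $\|u1_{I_t\setminus I_{t+1}}\|>\eta$. Distinguishing the cases $j\in Q_m$ and $j\notin Q_m$, we see that
$$I_t\times J_t\subseteq Z_{m_t}\cup(I'_t\times J'_t)\cup(I_{t+1}\times J_{t+1}).$$

The sets $I_t\setminus I_{t+1}$ are disjoint. So by (4) the process stops after $r\le K\eta^{-3/2}=8K^4$ steps, with $\|u1_{I_r}\|\le\eta$. Put $I'_r=I_r$ and $J'_r=J_r$.

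The sets $I'_t$ are pairwise disjoint, and so are the $J'_t$. Write $\alpha_t=\|u1_{I'_t}\|\le\eta$ and $\gamma_t=\|v1_{J'_t}\|$. Hölder's inequality and (4) give
$$\sum_{t=0}^r\alpha_t\gamma_t\le\eta^{1/2}\Big(\sum_t\alpha_t^{3/2}\Big)^{1/3}\Big(\sum_t\gamma_t^{3/2}\Big)^{2/3}\le\eta^{1/2}K=\tfrac12.$$
Since $\mu(I'_t\times J'_t)\le\||A|\|\,\alpha_t\gamma_t$, we obtain
$$|A|(u,v)=\mu(I\times J)\le192C^2K^4+\tfrac12\||A|\|.$$
Take the supremum over $u$ and $v$. As $A$ is finite, $\||A|\|<\infty$, and so $\||A|\|\le384C^2K^4$. ∎

Together with Propositions 2.5 and 2.6, this gives an explicit answer for the classical symmetric spaces.

**Corollary 3.3.** *Let $E$ be an Orlicz space $h_M$ or a Lorentz space $d(w,1)$. Let $F$ be an Orlicz or a Marcinkiewicz sequence space. Denote by $f$ and $g$ the fundamental functions of $E^*$ and $F$. The following conditions are equivalent.*

(a) *Each continuous operator from $E$ to $F$ is regular.*

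(b) $\displaystyle\sup_{m,n}\ \min\Big\{\frac{f(m2^n)}{f(m)},\ \frac{g(n2^m)}{g(n)}\Big\}<\infty.$

**Proof.** By Theorem 3.2 and Proposition 2.6, (a) is equivalent to the boundedness of $\min\{h_{E^*}(m,2^n),h_F(n,2^m)\}$. This clearly implies (b).

Conversely, suppose that both terms of this minimum exceed $L$. Then there are $m'\ge m$ and $n'\ge n$ with $f(m'2^n)>Lf(m')$ and $g(n'2^m)>Lg(n')$. As $f$ and $g$ are non-decreasing, both ratios in (b) exceed $L$ at $(m',n')$. ∎

For example, let $F$ be the Orlicz sequence space of a function equal to $e^{-1/t}$ near zero, so that $g(n)\asymp\log(n+1)$. Then $(\star)$ holds if and only if $f(2^m)\le Cf(m)$ for some $C$ and all $m$. For necessity take $n=m$ in (b). For sufficiency use the first ratio when $n\le2^m$, and the second when $n>2^m$.

Write $\log^*n$ for the number of applications of $\log_2$ needed to bring $n$ down to at most one. Then all operators from $d(w,1)$ into this $F$ are regular for $w_j=1/(1+\log^*j)$, but not for $w_j=1/\log\log(j+20)$.

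Both members of an exceptional pair can also be reflexive.

**Corollary 3.4.** *If $E$ and $G$ are of Tsirelson type, then each continuous operator from $E$ to $G^*$ is regular. In particular, $\mathcal L(\mathcal T,\mathcal T^*)=\mathcal L^r(\mathcal T,\mathcal T^*)$, and $\mathcal T\widehat\otimes_\pi\mathcal T$ has an unconditional basis.*

**Proof.** Let $u\in c_{00}$ have norm at most one in $E$. Split it at the coordinates $m$ and $2^m$. The first part has $s_m\le1$, and the last has $d_{2^m}\le c^{-1}$.

The interval $(m,2^m]$ is covered by the $m$ intervals $(2^lm,2^{l+1}m]$, $0\le l<m$. Apply the defining inequality first within these intervals and then across them. This gives $\sum_{m<j\le2^m}|u_j|\|e_j\|\le c^{-2}$.

Hence $\beta_{E^*}(m,2^m)\le\tau_E(m,2^m)\le1+c^{-1}+c^{-2}$, and similarly for $G$. To obtain (D), use $E$ when $n\le m$ and $G$ when $m\le n$. ∎

**Remark 3.5.** *Tameness cannot be dropped from Theorem 3.2.*

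Put $X_0=\mathbb R$ and $D_0=1$. Define inductively
$$p_r=2^rD_{r-1}^2,\qquad k_r=2^{p_r},\qquad X_r=\ell_{p_r}^{k_r}(X_{r-1}),\qquad D_r=\dim X_r.$$
Let $E$ be the $\ell_1$-sum of the $X_r^*$, and let $F=E^*$ be the $\ell_\infty$-sum of the $X_r$.

Fix $m$, and write $b_r=\beta_{X_r}(m,2^m)$. If $D_r\le m$, then $b_r=1$. In general, given $m2^m$ disjoint positive vectors in $X_r$, choose a best $m$-element set $\sigma$ in each of the $k_r$ copies of $X_{r-1}$. At most $\min\{k_r,2^{2m^2}\}$ different sets occur. Summing $p_r$-th powers gives
$$b_r\le b_{r-1}\min\{2,\ 2^{2m^2/p_r}\}.$$
If $D_{r-1}>m$, then $r\ge2$ and $2m^2/p_r\le2^{1-r}$. We use the factor $2$ only at the first $r$ with $D_r>m$, and the later factors have product at most $2$. So $b_r\le4$ for all $r$. Thus $\beta_F(m,2^m)\le4$ for all $m$, and (D) holds.

Let $H_r$ be the Walsh matrix of order $k_r$, and let $A_r=H_r\otimes A_{r-1}:X_r^*\to X_r$, with $A_0=1$. Write $p=p_r$, and let $q$ be the conjugate exponent. Interpolation between $\ell_1\to\ell_\infty$ and $\ell_2\to\ell_2$ gives $\|H_r\|_{\ell_q\to\ell_p}\le k_r^{1/p}=2$.

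All exponents occurring in $X_{r-1}$ lie between $q$ and $p$. So for $z_j\in X_{r-1}$ and $z'=H_rz$, Minkowski's inequality gives
$$\Big(\sum\|z_i'\|^p\Big)^{1/p}\le\Big\|\Big(\sum|z_i'|^p\Big)^{1/p}\Big\|\le2\Big\|\Big(\sum|z_j|^q\Big)^{1/q}\Big\|\le2\Big(\sum\|z_j\|^q\Big)^{1/q}.$$
This is the mixed norm Hausdorff–Young argument of [BP]. It shows that $\|A_r\|\le2\|A_{r-1}\|$, and hence $\|A_r\|\le2^r$. All entries of $|A_r|$ equal one, so $\|A_r\|_r=\|\mathbf 1\|_{X_r}^2=4^r$. Consequently $(\star)$ fails. ∎

In this example $\log_2\log_2D_r\le D_{r-1}$ for large $r$, so $\log^*D_r\le2r+O(1)$. The ratio of the two norms therefore grows exponentially in $\log^*$ of the dimension. No pair satisfying (D) behaves worse.

**Theorem 3.6.** *Let $E$ and $F$ be arbitrary Banach lattices for which the supremum in* (D) *is $b<\infty$. Let $x_1,\dots,x_n\in E_+^*$ and $y_1,\dots,y_n\in F_+$ be two disjoint families. Then every operator $T=\sum t_{ij}x_i\otimes y_j$ satisfies*
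$$\|T\|_r\le(2b^2)^{\log^*n}\|T\|.$$

**Proof.** We consider finite matrices $t$ of all sizes, over all disjoint positive families, and write $\|t\|$ for the norm of the associated operator. By Lemma 2.2 its regular norm is $\||t|\|$. We have
$$\|t\|=\sup_{\|y^*\|\le1}\Big\|\sum_i\Big(\sum_jt_{ij}y^*(y_j)\Big)x_i\Big\|,\tag{5}$$
and there is a symmetric formula. So deleting rows or columns, or changing their signs, does not increase the norm.

Write $t_{ij}=\theta_{ij}|t_{ij}|$ with $\theta_{ij}=\pm1$. Two rows have the same *type* if they agree in $\theta$, and likewise for columns. Let $R(n)$ be the supremum of $\||t|\|/\|t\|$ over the matrices with at most $n$ types of rows or at most $n$ types of columns. Then $R(1)=1$, and it suffices to show that $R(2^n)\le2b^2R(n)$.

Suppose that $t$ has at most $mk$ types of rows. Apply (5) to $|t|$ and positive $y^*$, and group the terms by type. We find a submatrix $t'$ with at most $m$ types of rows and $\||t|\|\le\beta_{E^*}(m,k)\||t'|\|$. The same holds for columns, with $\beta_F$.

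By symmetry we may assume that $t$ has at most $2^n$ types of rows. Let $m$ be the least positive integer such that $\beta_{E^*}(m,2^n)\le b$ or $m=2^n$. At the cost of a factor $b$ we pass to a submatrix $t'$ with at most $m$ types of rows. If $m=1$ we are done.

Otherwise $\beta_{E^*}(m-1,2^n)>b$. So (D) gives $\beta_F(n,2^{m-1})\le b$, and Lemma 2.1 gives $\beta_F(n,2^m)\le2b$. Since $t'$ has at most $2^m$ types of columns, a further factor $2b$ takes us to a submatrix $t''$ with at most $n$ types of columns. Thus $\||t|\|\le2b^2R(n)\|t''\|\le2b^2R(n)\|t\|$. ∎

## 4. Regularity of operators when only one lattice is given

We now fix one lattice, with no restriction on it, and ask whether the conjecture of Cartwright and Lotz holds for all pairs in which it occurs. The answer depends on a local, quantitative form of weak sequential continuity of the modulus.

**Definition 4.1.** *For $n\le N$, let $\omega_X(n,N)$ be the least $C$ such that*
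$$\Big\|\frac1N\sum_{j=1}^N|x_j|\Big\|\le C\max_{|\sigma|=n}\ \max_\pm\Big\|\frac1n\sum_{j\in\sigma}\pm x_j\Big\|$$
*for all $x_1,\dots,x_N\in X$. Put $\omega(X)=\sup_n\inf_N\omega_X(n,N)$.*

Clearly $\omega_X(n,N)\ge1$. Averaging over subsets shows that it is non-increasing in $N$.

**Theorem 4.2.** *For a Banach lattice $F$ the following conditions are equivalent.*

(a) *Equality $(\star)$ holds for some Banach lattice $E$ that is not isomorphic to an L-space.*

(b) $\omega(F)<\infty$.

(c) *Equality $(\star)$ holds for some $E=d(w,1)$ with $w_j\to0$.*

*Moreover, $\omega(F)$ is the infimum of $\rho(E,F)$ over the lattices $E$ in* (a).

**Proof.** (a)⇒(b). The test operators are of the kind used with Rademacher systems in [AJ]. Fix $n$. Since $E^*$ is not isomorphic to an M-space, there are disjoint $z_1,\dots,z_N\in E^*_+$ of norm at most one with $K=\|\sum z_j\|\ge n$. In particular $N\ge n$.

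Let $x_1,\dots,x_N\in F$ be such that all signed sums of $n$ of them have norm at most $n$. For a permutation $\pi$ put $T_\pi=\sum_jz_j\otimes x_{\pi(j)}$. If $\|u\|\le1$, the vector $(n/K)(z_j(u))_j$ lies in the set (1). Hence $\|T_\pi\|\le K$.

By Lemma 2.2, $\|\sum_jz_j\otimes|x_{\pi(j)}|\|\le\rho(E,F)K$. Averaging over $\pi$, we get
$$K\Big\|\frac1N\sum_j|x_j|\Big\|\le\rho(E,F)K.$$
Thus $\omega(F)\le\rho(E,F)$.

(b)⇒(c). Fix $C>\omega(F)$ and $0<\lambda<1$. We choose $1=n_0<n_1<\cdots$, and put $w_1=1$ and $w_j=\lambda^s$ for $n_s<j\le n_{s+1}$. At each step we take $n_{s+1}$ so large that
$$\omega_F(n_s,n_{s+1})\le C,\qquad W(n_{s+1})\le\lambda^{s-1}n_{s+1}.$$
Then $W(n_s)\le\lambda^{s-2}n_s$ for all $s\ge0$.

Let $T:d(w,1)\to F$ have norm one, and let $|B|=N$. If $n_{s+1}<N\le n_{s+2}$, then $W(N)\ge\lambda^{s+1}N$, and
$$\Big\|\sum_{j\in B}|Te_j|\Big\|\le CN\,\frac{W(n_s)}{n_s}\le C\lambda^{-3}W(N).$$
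If $N\le n_1$, then $W(N)=N$, and the same final bound follows from the triangle inequality.

By the description of the unit ball of $d(w,1)$, the map $e_j\mapsto|Te_j|$ extends to an operator of norm at most $C\lambda^{-3}$. This operator dominates $\pm T$. So $\rho(d(w,1),F)\le C\lambda^{-3}$.

(c)⇒(a) holds because $W(N)/N\to0$. The last assertion follows by letting $C\downarrow\omega(F)$ and $\lambda\uparrow1$. ∎

**Theorem 4.3.** *For a Banach lattice $E$ the following conditions are equivalent.*

(a) *Equality $(\star)$ holds for some Banach lattice $F$ that is not isomorphic to an M-space.*

(b) $\omega(E^*)<\infty$.

(c) *Equality $(\star)$ holds for some $F=d(w,1)^*$ with $w_j\to0$.*

**Proof.** For (a)⇒(b), repeat the argument above with $z_j\in F_+$, $x_j\in E^*$ and $T_\pi=\sum_jx_{\pi(j)}\otimes z_j$.

Assume (b). Theorem 4.2 provides $G=d(w,1)$, with $w_j\to0$, such that all operators from $G$ to $E^*$ are regular. Given $T:E\to G^*$, choose $S:G\to E^*$ with $S\ge\pm T^*|_G$. Then $S^*|_E\ge\pm T$, which proves (c).

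Finally, the fundamental function $N/W(N)$ of $G^*$ is unbounded, so (c)⇒(a). ∎

For duals of tame lattices, the finiteness of $\omega$ can be decided on disjoint families.

**Corollary 4.4.** *If $\omega(X)<\infty$, then $\sup_k\inf_m\beta_X(m,k)<\infty$. The converse holds when $X$ is the dual of a tame sequence lattice. In particular, an Orlicz or Marcinkiewicz sequence space with fundamental function $g$ is the range of a pair satisfying $(\star)$, with domain not isomorphic to an L-space, if and only if*
$$\sup_k\ \limsup_{l\to\infty}\ g(lk)/g(l)<\infty.$$

**Proof.** Let $\omega(X)<\infty$, and take $E$ as in Theorem 4.2(a), with $\rho=\rho(E,X)$. For each $n$, Lemma 2.1(i) gives $m$ with $\beta_{E^*}(n,2^m)>37\rho^2$. By Theorem 3.1, $\beta_X(m,2^n)\le37\rho^2$.

For the converse let $X=G^*$ and $N=n2^m$. Let $x_1,\dots,x_N\in X$ be such that all signed sums of $n$ of them have norm at most $n$. Give $\mathbb R^N$ the norm $\max\{\|t\|_1,n\|t\|_\infty\}$. By (1), the form $A(t,v)=\sum_jt_jx_j(v)$ has norm at most one.

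The constant vector $\mathbf 1\in\mathbb R^N$ satisfies $s_n(\mathbf 1)\le N$ and $d_{2^m}(\mathbf 1)\le2N$. Let $v=v'+v''$ in $c_{00}$. Lemma 2.4(iii), applied to a finite section of $A$, gives
$$\sum_j|x_j|(v)\le2Ns_m(v')+Nd_{2^n}(v'').$$
Hence $\omega_X(n,n2^m)\le2\tau_G(m,2^n)$, and the converse follows from tameness. The last statement follows from Theorem 4.2 and Proposition 2.6. ∎

On a non-atomic measure space the symmetric exceptional pairs disappear, and the Levi condition of [AW] completes the description.

**Corollary 4.5.** *If one of $E,F$ is a rearrangement invariant space on $[0,1]$, then $(\star)$ implies that $E$ is isomorphic to an L-space or $F$ to an M-space. If both are such spaces, the following conditions are equivalent.*

(a) $\mathcal L(E,F)=\mathcal L^r(E,F)$.

(b) *Either $F=L_\infty$, or $E=L_1$ and every norm bounded increasing sequence in $F_+$ has a supremum.*

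**Proof.** Let $X$ be rearrangement invariant on $[0,1]$, with fundamental function $\phi$. Dividing $[0,1]$ into $mk$ equal intervals gives $\beta_X(m,k)\ge\phi(1)/\phi(1/k)$ for all $m$. Unless $X=L_\infty$, we have $\phi(0+)=0$, and so $\omega(X)=\infty$ by Corollary 4.4.

The same intervals give $\omega(X^*)=\infty$ unless $X=L_1$, because an indicator of measure $t$ has norm $t/\phi(t)$ in $X^*$. Theorems 4.2 and 4.3 now prove the first assertion.

If both spaces are rearrangement invariant, these estimates also show that (a) forces $F=L_\infty$ or $E=L_1$. In the first case $(\star)$ holds by [K]. In the second case we apply [AW, Theorem 3.1]: for a Dedekind $\sigma$-complete $F$, all operators from $L_1$ to $F$ are regular if and only if $F$ has the sequential Levi property stated in (b). ∎
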